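\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\Riesz}{\mathcal{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[box dimension]{\bf The Singular Set of an Axially Symmetric Navier-Stokes Flow Has Box Dimension at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular set of an axially symmetric suitable weak solution of the 3 dimensional Navier-Stokes equations has upper parabolic box dimension at most one. No restriction is placed on the swirl. Thus, in this class, the Caffarelli-Kohn-Nirenberg bound on the Hausdorff dimension also holds for the box dimension. The result follows from an a priori bound for the vorticity which is valid up to the axis, outside a controlled number of parabolic cylinders.
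\end{abstract}

\maketitle

\section{Introduction}

The velocity $v$ and the pressure $p$ of a viscous incompressible fluid in $\reals^3$ satisfy
\begin{equation}\label{NS}
\Delta v-(v\cdot\nabla)v-\nabla p-\partial_tv=0,\qquad \Div v=0.
\end{equation}
Let $r,\theta,z$ be cylindrical coordinates about the $x_3$-axis. A solution is axially symmetric if
\[
v=v_r(r,z,t)e_r+v_\theta(r,z,t)e_\theta+v_z(r,z,t)e_z.
\]
A point of space-time is regular if $v$ is essentially bounded in some neighborhood of it. The other points form the singular set $S$.

When the swirl $v_\theta$ vanishes, singularities do not develop, by the work of O. A. Ladyzhenskaya \cite{L} and of M. R. Ukhovskii \& V. I. Yudovich \cite{UY}. With swirl the regularity problem is open. Blow-up with $|v|\leq C/r$ was excluded by C.-C. Chen, R. M. Strain, T.-P. Tsai, \& H.-T. Yau \cite{CSTY} and by G. Koch, N. Nadirashvili, G. Seregin, \& V. \v{S}ver\'ak \cite{KNSS}; see S. Palasek \cite{P} for a recent criterion and further references. Unconditional pointwise bounds were first obtained by J. Burke \& Q. S. Zhang \cite{BZ}, and were improved by Z. Lei, E. Navas, \& Q. S. Zhang \cite{LNZ}. These bounds are negative powers of $r$, so they give no information on the axis itself.

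The size of $S$ is limited by the theorem of L. Caffarelli, R. Kohn, \& L. Nierenberg \cite{CKN}: for suitable weak solutions, its one dimensional parabolic Hausdorff measure is zero. A logarithmic refinement is due to Z. Lei \& X. Ren \cite{LR}. Whether the upper parabolic box dimension of $S$ is also at most $1$ is the question behind a long series of papers. This is a stronger property, since all cylinders in a covering must now have the same size. J. Robinson \& W. Sadowski \cite{RS} obtained the bound $5/3$. It was lowered by I. Kukavica \cite{K}, I. Kukavica \& Y. Pei \cite{KP}, Y. Koh \& M. Yang \cite{KY}, Y. Wang \& G. Wu \cite{WW}, C. He, Y. Wang, \& D. Zhou \cite{HWZ}, and then to $7/6$ by Y. Wang \& M. Yang \cite{WY}. See also the recent preprint of Y. Lu, R. Chi, \& W. Ren \cite{LCR}. For the stationary equations in dimension five, the analogous question is answered by S. Li \& J. Yu \cite{LY}. For \eqref{NS}, to our knowledge, every bound obtained so far is larger than $1$, even under axial symmetry.

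Here we answer the question for axially symmetric solutions. Our proof shares a feature with \cite{BZ}, which goes back to \cite{Z}: in a local estimate, a divergence free drift acts only on the cut-off function, where it can be paid for with the energy. For a fixed cut-off the price is a power of the scaled energy, which is too high for our purpose. We therefore let the cut-off move with the averaged drift. A new price appears, because a moving cylinder may cross many fixed ones. Along the axis this price is only a logarithm.

Our result is the following.

\begin{theorem}\label{main}
Let $v$ be an axially symmetric suitable weak solution of \eqref{NS} in $\reals^3\times(0,\infty)$ with finite energy $E$. Let $\omega=\Curl v$ and $T>0$. For integers $j,m$ and $R>0$ put
\[
P_{j,m,R}=B\big((0,0,jR),R\big)\times\big((m-1)R^2,(m+1)R^2\big).
\]
There is an absolute constant $c$ such that:
\begin{itemize}
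\item[(i)] Let $0<R\leq\frac16$ and $\lambda\geq1$. Of the cylinders $P_{j,m,R}$ with $10R^2\leq mR^2\leq T$, all but at most
\[
\frac{cE}{R}\left(\lambda+\frac{T+|\ln R|}{\lambda^2}\right)
\]
contain no singular point and satisfy $\displaystyle\|\omega\|_{L^\infty(P_{j,m,R})}\leq\frac{c\lambda^2}{R^2}$.
\item[(ii)] For $0<\tau<T$, the set $S_{\tau,T}=S\cap\{\tau\leq t\leq T\}$ satisfies
\[
N(S_{\tau,T},R)=o\big(R^{-1}|\ln R|^{\frac13}\big)\quad\text{as }R\to0.
\]
In particular, its upper parabolic box dimension is at most $1$.
\end{itemize}
\end{theorem}

We fix some notation. $B(x,\rho)$ is the open ball in $\reals^3$, and $B(\rho)=B(0,\rho)$. The energy is
\[
E=\esssup_{t>0}\int_{\reals^3}|v|^2dx+\int_0^\infty\!\!\int_{\reals^3}|\nabla v|^2dxdt.
\]
For a set $A$ in space-time, $N(A,R)$ is the least number of cylinders $B(x,R)\times(t-R^2,t+R^2)$ needed to cover $A$. The upper parabolic box dimension of $A$ is
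\[
\limsup_{R\to0}\frac{\ln N(A,R)}{|\ln R|}.
\]
The letter $c$ denotes absolute constants which may change from line to line.

\begin{remark}
Leray's construction with a radial mollifier produces such a solution from any axially symmetric, divergence free $v_0\in L^2(\reals^3)$, with $E\leq2\|v_0\|_{L^2}^2$. Hence (i) is an a priori bound, and it has content for smooth solutions too. Of the roughly $R^{-3}$ cylinders in a unit piece of the axis and a unit time interval, at most about $R^{-1}$ are exceptional, up to a logarithm.
\end{remark}

\begin{remark}
Symmetry is used only to place $S$ on the axis. For an arbitrary suitable weak solution with finite energy, (i) remains true, and (ii) holds for the singular points lying on any fixed straight line. We do not settle the question for the whole singular set of a general solution, and we do not know whether the logarithm in (ii) can be removed.
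\end{remark}

\begin{remark}
Rescaling along trajectories of the mollified velocity, with $\nabla^2p\in L^1$ as the control on the pressure, is due to A. Vasseur \cite{V}; see also K. Choi \& A. Vasseur \cite{CV}. Covering lemmas for the resulting cylinders, and weak type trace estimates for the vorticity, are due to J. Yang \cite{Y1,Y2}. These are the closest earlier works. Proposition \ref{moving} below is a variant of their local lemmas, proved by the induction of \cite{CKN}; criteria in which the pressure is only $L^1$ in time appear in C. Guevara \& N. C. Phuc \cite{GP} and in \cite{HWZ}. The new part is Section 4, which passes from moving cylinders of one size to fixed cylinders of a slightly larger size.
\end{remark}

The paper is arranged in three further sections:\\
Section 2: Preliminaries\\
Section 3: A priori bound for $\omega$ in a moving cylinder\\
Section 4: Counting the exceptional cylinders.

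\section{Preliminaries}

By a suitable weak solution with finite energy we mean a distributional solution of \eqref{NS} with $E<\infty$ and $p=\sum\Riesz_i\Riesz_j(v_iv_j)$, where $\Riesz_i$ are the Riesz transforms, which satisfies the local energy inequality:
\begin{equation}\label{LEI}
\begin{aligned}
\int|v|^2\Phi(x,t)dx&+2\int_0^t\!\!\int|\nabla v|^2\Phi\,dxds\\
&\leq\int_0^t\!\!\int\Big(|v|^2(\partial_s\Phi+\Delta\Phi)+(|v|^2+2p)\,v\cdot\nabla\Phi\Big)dxds
\end{aligned}
\end{equation}
for every nonnegative $\Phi\in C_0^\infty(\reals^3\times(0,\infty))$ and almost every $t$.

We quote two known facts.

\begin{proposition}\label{known}
Let $v$ be a suitable weak solution with finite energy.
\begin{itemize}
\item[(a)] {\rm(\cite{CKN})} The one dimensional parabolic Hausdorff measure of $S$ is zero.
\item[(b)] {\rm(\cite{CLMS})} For almost every $t$, $\|\nabla^2p(t)\|_{L^1(\reals^3)}\leq c\|\nabla v(t)\|^2_{L^2(\reals^3)}$.
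\end{itemize}
\end{proposition}

If $v$ is axially symmetric, a singular point off the axis would generate a circle of singular points. So (a) gives $S\subset\{r=0\}$. By (b), the measure
\begin{equation}\label{mu}
\mu(A)=\iint_A\big(|\nabla v|^2+|\nabla^2p|\big)dxdt\qquad\text{has total mass at most }cE.
\end{equation}
Under the scaling $\widetilde v(x,t)=kv(kx,k^2t)$, $\widetilde p(x,t)=k^2p(kx,k^2t)$, the measure $\mu$ of corresponding sets is divided by $k$ and the vorticity is multiplied by $k^2$.

Next we define the averaged drift. Fix a radial function $\phi\in C_0^\infty(B(1))$ with $\phi\geq0$ and $\int\phi=1$. For $\sigma>0$ let
\[
\phi_\sigma(x)=\sigma^{-3}\phi(x/\sigma),\qquad b=v*\phi_\sigma.
\]
Since $v\in L^\infty_tL^2_x$, the field $b$ and all its space derivatives are bounded. Convolving \eqref{NS} with $\phi_\sigma$ shows that $\partial_tb$ is bounded too. Indeed
\[
\nabla p*\phi_\sigma=\sum(v_iv_j)*\Riesz_i\Riesz_j\nabla\phi_\sigma,
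\]
and $\Riesz_i\Riesz_j\nabla\phi_\sigma$ is bounded. Thus through each point $(x_0,t_0)$ passes a unique \emph{trajectory}
\[
\gamma'(t)=b(\gamma(t),t),\qquad\gamma(t_0)=x_0,
\]
and $\gamma'$ is bounded and Lipschitz. For $t_0>9\sigma^2$ we define the moving cylinder
\[
\tube(x_0,t_0)=\big\{(x,t):\ t_0-9\sigma^2<t<t_0,\ |x-\gamma(t)|<3\sigma\big\}.
\]

The equations keep their form in the frame attached to $\gamma$. Put
\begin{equation}\label{frame}
w(y,t)=v(y+\gamma(t),t)-\gamma'(t),\qquad\pi(y,t)=p(y+\gamma(t),t)+\gamma''(t)\cdot y.
\end{equation}
Then $(w,\pi)$ solves \eqref{NS} and satisfies \eqref{LEI}. To see the latter, write
\[
|v-\gamma'|^2=|v|^2-2\gamma'\cdot v+|\gamma'|^2
\]
and subtract from \eqref{LEI} the momentum equation tested with $2\gamma'\Phi$. The terms containing $\gamma''$ are exactly those produced by the linear part of $\pi$.

Finally we need two elementary lemmas. The first is the classical logarithmic bound in codimension two. It is the reason why the axis is special.

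\begin{lemma}\label{trace}
For $f\in H^1(\reals^3)$ and $0<\rho\leq\frac12$,
\[
\int_{\{r<\rho\}}|f|^2dx\leq c\rho^2\Big(\|f\|_{L^2}^2+|\ln\rho|\,\|\nabla f\|_{L^2}^2\Big).
\]
\end{lemma}

\begin{proof}
We may take $f\in C_0^\infty$. Let $g(r)^2=\iint|f(r,\theta,z)|^2d\theta dz$. There is $s\in(\frac12,1)$ with $g(s)^2\leq4\|f\|_{L^2}^2$. For $r<\frac12$, the Minkowski and Cauchy-Schwarz inequalities give
\[
g(r)\leq g(s)+\int_r^s\left(\iint|\partial_rf(r',\theta,z)|^2d\theta dz\right)^{\frac12}dr'\leq g(s)+|\ln r|^{\frac12}\|\nabla f\|_{L^2}.
\]
Square this and integrate against $r\,dr$ over $(0,\rho)$.
\end{proof}

\begin{lemma}\label{supb}
If $\sigma\leq R$, then for almost every $t$ and every $x_0$,
\[
\sup_{B(x_0,2R)}|b(\cdot,t)|^2\leq\frac{c}{R^3}\int_{B(x_0,3R)}|v|^2dx+\frac c\sigma\int_{B(x_0,3R)}|\nabla v|^2dx.
\]
\end{lemma}

\begin{proof}
Let $\overline v$ be the mean of $v(\cdot,t)$ over $B(x_0,3R)$. On $B(x_0,2R)$,
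\[
|b|\leq|\overline v|+\|\phi_\sigma\|_{L^{6/5}}\|v-\overline v\|_{L^6(B(x_0,3R))}.
\]
Now use $\|\phi_\sigma\|_{L^{6/5}}=c\sigma^{-\frac12}$ and the Sobolev-Poincar\'e inequality.
\end{proof}

\section{A priori bound for $\omega$ in a moving cylinder}

The aim of this section is the following estimate, in which the size of $\gamma'$ plays no role.

\begin{proposition}\label{moving}
There is an absolute constant $\epsilon_*>0$ with the following property. Suppose $0<\epsilon_0\leq\epsilon_*$, $t_0>9\sigma^2$, and $\mu(\tube(x_0,t_0))\leq\epsilon_0\sigma$. Then
\[
|v-\gamma'|\leq\frac1\sigma,\qquad|\omega|\leq\frac c{\sigma^2}
\]
almost everywhere in $\big\{(x,t):\ t_0-\frac{\sigma^2}{16}<t<t_0,\ |x-\gamma(t)|<\frac\sigma4\big\}$.
\end{proposition}

\textbf{Proof of Proposition \ref{moving}:}

We first take $\sigma=1$, shift $t_0$ to $0$, and work with the pair $(w,\pi)$ of \eqref{frame}. The hypothesis reads
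\begin{equation}\label{hyp}
\int_{-9}^0\int_{B(3)}\big(|\nabla w|^2+|\nabla^2\pi|\big)dydt\leq\epsilon_0\leq1.
\end{equation}
The argument runs as follows:\\
Step 1: Bound $w$ and $\pi$ using the choice of frame.\\
Step 2: Bound the local kinetic energy, with the drift placed on the cut-off.\\
Step 3: Bound $w$ pointwise by induction on scales.\\
Step 4: Bound $\omega$ pointwise.\\
Re-scaling.

\vspace{.3cm}
\textbf{Step 1:} All norms in this step are over $B(3)$ at a fixed time. By the definition of $\gamma$ we have $\int\phi w\,dy=0$. The Sobolev-Poincar\'e inequality gives
\[
\|w\|_{L^6}\leq c\|\nabla w\|_{L^2}.
\]
Test the equation for $w_i$ with $\phi$. The time derivative drops out, and for almost every $t$,
\[
\int\phi\,\partial_i\pi\,dy=\int\big(w_i\,w\cdot\nabla\phi-\nabla w_i\cdot\nabla\phi\big)dy.
\]
Subtracting a function of $t$, we may assume that $\pi$ has mean zero on $B(3)$. Two more uses of the Sobolev-Poincar\'e inequality yield
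\[
\|\pi\|_{L^3}\leq c\|\nabla\pi\|_{L^{3/2}}\leq c\Big(\|\nabla^2\pi\|_{L^1}+\|\nabla w\|_{L^2}+\|\nabla w\|_{L^2}^2\Big).
\]
By \eqref{hyp},
\begin{equation}\label{step1}
\int_{-9}^0\|w\|_{L^6}^2dt\leq c\epsilon_0,\qquad\int_{-9}^0\|\pi\|_{L^3}dt\leq c\epsilon_0^{\frac12}.
\end{equation}

\vspace{.3cm}
\textbf{Step 2:} Choose a smooth $\psi$ with $0\leq\psi\leq1$, equal to $1$ on $B(2)\times(-4,0]$ and equal to $0$ when $|y|\geq\frac52$ or $t\leq-8$. Let
\[
Y=\esssup_{-9<t<0}\int|w|^2\psi^2dy,
\]
which is finite. Use $\Phi=\psi^2$ in \eqref{LEI}. As in \cite{BZ}, the drift term retains a power of the cut-off, and this allows us to absorb it:
\[
Y\leq c\int_{-9}^0\Big(\|w\|_{L^2}^2+\big(\|w\|_{L^4}^2+\|\pi\|_{L^2}\big)\|w\psi\|_{L^2}\Big)dt\leq c\epsilon_0+c\epsilon_0^{\frac12}Y^{\frac12}.
\]
Hence $Y\leq c\epsilon_0$. With norms now taken over $B(2)$, we have shown
\begin{equation}\label{small}
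\esssup_{-4<t<0}\|w\|_{L^2}^2+\int_{-4}^0\Big(\|\nabla w\|_{L^2}^2+\|w\|_{L^3}^2+\|\pi\|_{L^1}\Big)dt\leq\epsilon,\qquad\epsilon:=c\epsilon_0^{\frac12}.
\end{equation}
We may assume $\epsilon\leq1$.

\vspace{.3cm}
\textbf{Step 3:} Fix $(y_0,s_0)\in B(\frac12)\times(-\frac14,0)$. For $k\geq0$ put
\[
r_k=2^{-k},\qquad D_k=B(y_0,r_k),\qquad I_k=(s_0-r_k^2,s_0),\qquad Q_k=D_k\times I_k,
\]
\[
A_k=r_k^{-3}\left(\esssup_{t\in I_k}\int_{D_k}|w|^2dy+\iint_{Q_k}|\nabla w|^2dydt\right).
\]
The H\"older and Sobolev inequalities give
\begin{equation}\label{cubic}
\iint_{Q_k}|w|^3dydt\leq c\,r_k^5A_k^{\frac32}.
\end{equation}
We claim that $A_k\leq\delta$ for all $k$, where $\delta\in(0,1)$ is an absolute constant chosen below. For $k\leq2$ this follows from \eqref{small} if $64\epsilon\leq\delta$. Let $n\geq3$ and assume the claim for $k<n$.

Only times $t\leq s_0$ will be used. Let
\[
G(y,t)=\frac{1}{\big(4\pi(s_0+r_n^2-t)\big)^{3/2}}\exp\left(-\frac{|y-y_0|^2}{4(s_0+r_n^2-t)}\right)
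\]
be the backward heat kernel (in this one formula $\pi$ is the number). Take smooth cut-offs $0\leq\chi_k\leq1$, equal to $1$ on $Q_{k+1}$ and vanishing outside $Q_k$, with $|\nabla\chi_k|\leq c/r_k$. Our test function is $\Phi=\chi_1G$. It satisfies
\[
|\partial_t\Phi+\Delta\Phi|\leq c,\qquad\int\Phi\,dy\leq1,\qquad\Phi\geq c^{-1}r_n^{-3}\ \text{ on }Q_n.
\]
Write $\Phi=\sum_{k=1}^{n-1}\Phi_k$, where $\Phi_k=(\chi_k-\chi_{k+1})G$ for $k\leq n-2$ and $\Phi_{n-1}=\chi_{n-1}G$. Then $\Phi_k$ vanishes outside $Q_k$, and
\[
|\Phi_k|\leq c\,r_k^{-3},\qquad|\nabla\Phi_k|\leq c\,r_k^{-4}.
\]
Set
\[
Z=\esssup_{t\in I_1}\int|w|^2\Phi\,dy+\iint_{Q_1}|\nabla w|^2\Phi\,dydt,
\]
so that $A_n\leq cZ$. We estimate the right side of \eqref{LEI}, uniformly in the upper limit of the time integral. The linear term is at most $c\epsilon$. By \eqref{cubic}, the cubic term is at most $c\sum_kr_k\delta^{3/2}\leq c\delta^{3/2}$.

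For the pressure write $\pi=h+\pi_k'+\pi_k''$ in $D_0$, where
\[
\pi_k'=\sum\Riesz_i\Riesz_j\big(w_iw_j\mathbf 1_{D_{k-1}}\big),\qquad\pi_k''=\sum\Riesz_i\Riesz_j\big(w_iw_j\mathbf 1_{D_0\setminus D_{k-1}}\big).
\]
The function $h$ does not depend on $k$ and is harmonic in $D_0$. By the Calder\'on-Zygmund inequality,
\[
\sup_{D_1}|\nabla h|\leq c\|h\|_{L^1(D_0)}\leq c\Big(\|\pi\|_{L^1(D_0)}+\|w\|_{L^3(D_0)}^2\Big).
\]
Since $\Div w=0$, inequality \eqref{small} gives
\[
\int_{I_1}\left|\int h\,w\cdot\nabla\Phi\,dy\right|dt\leq\int_{I_1}\sup_{D_1}|\nabla h|\left(\int|w|^2\Phi\,dy\right)^{\frac12}dt\leq c\epsilon Z^{\frac12}.
\]
For the near part, the Calder\'on-Zygmund inequality and \eqref{cubic} give
\[
\iint_{Q_k}|\pi_k'||w||\nabla\Phi_k|\,dydt\leq c\,r_k^{-4}\iint_{Q_{k-1}}|w|^3dydt\leq c\,r_k\delta^{\frac32}.
\]
For the far part, almost everywhere in $Q_k$ we have
\[
|\nabla\pi_k''|\leq c\sum_{0\leq l\leq k-2}r_l^{-4}\int_{D_l}|w|^2dy\leq\frac{c\delta}{r_k}.
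\]
After an integration by parts this implies
\[
\int_{I_k}\left|\int\pi_k''\,w\cdot\nabla\Phi_k\,dy\right|dt\leq c\,r_k^{-3}\,\frac\delta{r_k}\iint_{Q_k}|w|\,dydt\leq c\,r_k\delta^{\frac32}.
\]
Summing over $k$, we obtain $Z\leq c(\epsilon+\delta^{3/2})+c\epsilon Z^{1/2}$. Therefore
\[
A_n\leq c_1\big(\epsilon+\delta^{\frac32}\big)
\]
with an absolute constant $c_1$. Choose $\delta$ with $c_1\delta^{1/2}\leq\frac12$. Then choose $\epsilon_*$ so small that $64\epsilon\leq\delta$ and $c_1\epsilon\leq\frac\delta2$. This closes the induction. By Lebesgue's differentiation theorem,
\begin{equation}\label{wbound}
|w|\leq1\quad\text{almost everywhere in }B(\tfrac12)\times(-\tfrac14,0).
\end{equation}

\vspace{.3cm}
\textbf{Step 4:} This is Serrin's argument \cite{S}. The vorticity $\omega=\Curl w$ solves
\[
\partial_t\omega_i-\Delta\omega_i=\sum_j\partial_j(\omega_jw_i-w_j\omega_i).
\]
The gradient of the heat kernel is locally in $L^a$ of space-time for each $a<\frac54$. So, by \eqref{wbound}, a cut-off, and Young's convolution inequality, the $L^q$ norm of $\omega$ on a cylinder controls its $L^{\widetilde q}$ norm on a smaller cylinder with the same top, whenever $0\leq\frac1q-\frac1{\widetilde q}<\frac15$. Starting from \eqref{hyp}, we pass through the exponents $2,3,6,\infty$ and find $|\omega|\leq c$ in $B(\frac14)\times(-\frac1{16},0)$.

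\vspace{.3cm}
\textbf{Re-scaling:} For general $\sigma$, apply the above to $\sigma v(\sigma x,\sigma^2t)$. Trajectories are mapped to trajectories, $\mu$ is divided by $\sigma$, and $\omega$ is multiplied by $\sigma^2$. This proves Proposition \ref{moving}. \qed

\section{Counting the exceptional cylinders}

\textbf{Proof of Theorem \ref{main} (i):}

Put $\sigma=R/\lambda$, $x_j=(0,0,jR)$ and $P_{j,m}=P_{j,m,R}$. Only indices with $10R^2\leq mR^2\leq T$ are considered, so every point of $P_{j,m}$ has $t>9\sigma^2$. We fix an absolute constant $\epsilon_0\leq\epsilon_*$, to be restricted once more in Step 3. Call a point $(x,t)$ \emph{heavy} if
\[
\mu(\tube(x,t))>\epsilon_0\sigma,
\]
and call $P_{j,m}$ heavy if it contains a heavy point.

The plan is:\\
Step 1: Reduce to counting heavy cylinders.\\
Step 2: Count the cylinders in which the drift is fast.\\
Step 3: Show that nearby trajectories stay together on a shortened moving cylinder.\\
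Step 4: Select a separated family of trajectories.\\
Step 5: Count the remaining heavy cylinders.

\vspace{.3cm}
\textbf{Step 1:} Suppose $P_{j,m}$ is not heavy, and let $(x,t)\in P_{j,m}$. Follow the trajectory through $(x,t)$ to a slightly later point of the open set $P_{j,m}$, and apply Proposition \ref{moving} there. The region in which its conclusion holds is then a neighborhood of $(x,t)$. Since $\gamma'$ is bounded, $(x,t)$ is regular, and $|\omega|\leq c\sigma^{-2}=c\lambda^2R^{-2}$ near it. So it is enough to count the heavy cylinders.

\vspace{.3cm}
\textbf{Step 2:} Call $P_{j,m}$ \emph{fast} if
\begin{equation}\label{fast}
\int_{(m-10)R^2}^{(m+1)R^2}\ \sup_{B(x_j,2R)}|b(\cdot,t)|^2dt>\frac{\lambda^2}{36},
\end{equation}
and \emph{slow} otherwise. The balls $B(x_j,3R)$ lie in $\{r<3R\}$ and have bounded overlap. The time intervals in \eqref{fast} also have bounded overlap. By Lemmas \ref{supb} and \ref{trace}, the number $N_f$ of fast cylinders satisfies
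\[
\begin{aligned}
\lambda^2N_f&\leq c\int_0^{T+1}\left(\frac1{R^3}\int_{\{r<3R\}}|v|^2dx+\frac1\sigma\int_{\reals^3}|\nabla v|^2dx\right)dt\\
&\leq\frac{cE}{R}\big(T+|\ln R|+\lambda\big).
\end{aligned}
\]
That is,
\begin{equation}\label{Nf}
N_f\leq\frac{cE}{R}\,\frac{T+|\ln R|+\lambda}{\lambda^2}.
\end{equation}

Now let $P_{j,m}$ be slow, and let $\gamma$ be the trajectory through a point $(x_0,t_0)\in P_{j,m}$. Follow it backward for time at most $9\sigma^2$. As long as it stays in $B(x_j,2R)$, the Cauchy-Schwarz inequality bounds its displacement by $3\sigma\cdot\frac\lambda6=\frac R2$. Thus it cannot reach the boundary of that ball, and
\begin{equation}\label{stay}
\gamma(t)\in B(x_j,2R)\qquad\text{for }t_0-9\sigma^2\leq t\leq t_0.
\end{equation}

\vspace{.3cm}
\textbf{Step 3:} Let $a=(\xi_a,t_a)$ be a heavy point and $\gamma_a$ its trajectory. The measure $\mu(\tube(a))$ may be very large, so we shorten the cylinder. As $\mu$ is absolutely continuous, there is $s_a\in(t_a-9\sigma^2,t_a)$ such that
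\begin{equation}\label{exact}
\mu(\tube_a)=\epsilon_0\sigma,\qquad\text{where }\tube_a=\tube(a)\cap\{t>s_a\}.
\end{equation}
We claim that for every trajectory $\gamma$:
\begin{equation}\label{together}
\begin{aligned}
&\text{if }|\gamma-\gamma_a|\leq\sigma\text{ at some time in }[s_a,t_a],\\
&\text{then }|\gamma-\gamma_a|<2\sigma\text{ on all of }[s_a,t_a].
\end{aligned}
\end{equation}
Indeed, for almost every $t$,
\[
L(t):=\sup_{|x-\gamma_a(t)|\leq2\sigma}|\nabla b(x,t)|\leq c\sigma^{-\frac32}\|\nabla v(t)\|_{L^2(B(\gamma_a(t),3\sigma))}.
\]
By \eqref{exact},
\[
\int_{s_a}^{t_a}L(t)dt\leq c\sigma^{-\frac32}\cdot3\sigma\cdot(\epsilon_0\sigma)^{\frac12}\leq\frac12,
\]
provided $\epsilon_0$ is small enough. While $|\gamma-\gamma_a|\leq2\sigma$ we have $|\gamma'-\gamma_a'|\leq L|\gamma-\gamma_a|$. Gronwall's inequality, forward and backward in time, gives $|\gamma-\gamma_a|\leq e^{1/2}\sigma<2\sigma$. This proves \eqref{together}.

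\vspace{.3cm}
\textbf{Step 4:} Take any finite family $\mathcal F$ of cylinders that are both heavy and slow. Pick one heavy point in each, and call the resulting finite set $K$. For $a\in K$ let
\[
O_a=\big\{(x,t):\ s_a<t\leq t_a,\ |x-\gamma_a(t)|<2\sigma\big\},
\]
and note that $a\in O_a$. Select a point $a$ of $K$ with the largest time coordinate, and delete from $K$ all points of $O_a$. Repeat with what is left until nothing remains. Let $K'$ be the set of selected points. Then
\begin{equation}\label{cover}
K\subset\bigcup_{a\in K'}O_a.
\end{equation}

Suppose $a'$ was selected after $a$, and that $(s_a,t_a)$ and $(s_{a'},t_{a'})$ intersect. Then $s_a<t_{a'}\leq t_a$. Since $a'\notin O_a$, we have $|\gamma_{a'}(t_{a'})-\gamma_a(t_{a'})|\geq2\sigma$. By \eqref{together}, $|\gamma_{a'}-\gamma_a|>\sigma$ throughout $[s_a,t_a]$.

Consequently, if $(x,t)$ lies in several of the sets $\tube_a$, $a\in K'$, the corresponding points $\gamma_a(t)$ lie in $B(x,3\sigma)$ and are more than $\sigma$ apart. Comparing volumes, there are at most $7^3$ of them. Moreover, by \eqref{stay}, each $\tube_a$ is contained in $\{r<5R\}$. Writing $\mu_R=\mu(\{r<5R\})$, we deduce from \eqref{exact} that
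\begin{equation}\label{selected}
\#K'\leq\frac{7^3\mu_R}{\epsilon_0\sigma}=\frac{c\lambda\mu_R}{R}.
\end{equation}

\vspace{.3cm}
\textbf{Step 5:} Each $a\in K'$ belongs to a slow cylinder $P_{j,m}$. By \eqref{stay},
\[
O_a\subset B(x_j,4R)\times\big((m-10)R^2,(m+1)R^2\big).
\]
Hence $O_a$ meets at most $c$ of our cylinders. By \eqref{cover}, every member of $\mathcal F$ meets some $O_a$ with $a\in K'$. So $\#\mathcal F\leq c\,\#K'$. Since $\mathcal F$ was arbitrary, \eqref{Nf} and \eqref{selected} show that the number of heavy cylinders is at most
\begin{equation}\label{total}
\frac cR\left(\lambda\mu_R+E\,\frac{T+|\ln R|+\lambda}{\lambda^2}\right).
\end{equation}
Finally $\mu_R\leq cE$ by \eqref{mu}, and $\lambda^{-1}\leq\lambda$. Together with Step 1, this proves part (i). \qed

\vspace{.5cm}
\textbf{Proof of Theorem \ref{main} (ii):}

Let $R\leq\frac16$ and $10R^2\leq\tau$. A point $(x,t)\in S_{\tau,T}$ lies on the axis, by Proposition \ref{known} (a). Taking $m$ to be the integer part of $t/R^2$, we see that it belongs to some $P_{j,m}$ with $10R^2\leq mR^2\leq T$. By Step 1 this cylinder is heavy, whatever the value of $\lambda\geq1$. Therefore $N(S_{\tau,T},R)$ is bounded by \eqref{total}.

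Fix $M\geq1$ and choose $\lambda=M|\ln R|^{1/3}$. The measure $\mu$ is finite and absolutely continuous, so $\mu_R\to0$ as $R\to0$. It follows that
\[
\limsup_{R\to0}\frac{R\,N(S_{\tau,T},R)}{|\ln R|^{1/3}}\leq\frac{cE}{M^2}.
\]
Letting $M\to\infty$ proves part (ii). \qed

\end{document}
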